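\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,mathtools,mathrsfs}
\usepackage{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\VD}{\mathbb{D}}
\newcommand{\uQ}{\underline{\mathbb{Q}}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\Mst}{\mathfrak{M}}
\newcommand{\Msp}{\mathcal{M}}
\newcommand{\Nak}{\mathbf{M}}
\newcommand{\Fr}{\mathbf{N}}
\newcommand{\JH}{\mathtt{JH}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\RA}{\mathcal{RA}}
\newcommand{\cC}{\mathcal{C}}
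\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ol}{\overline}
\newcommand{\WT}{\widetilde}
\DeclareMathOperator{\Gl}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\title[Purity via Nakajima quiver varieties]{Purity for preprojective stacks via Nakajima quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stack of modules over a preprojective algebra is usually singular, and it is not proper over its coarse moduli space. By a theorem of Davison, the direct image of its dualizing complex is nevertheless pure, and is a sum of intersection complexes placed in even nonnegative degrees.

We give a short proof of this theorem, for all quivers, stability conditions and extra gauge groups, that uses no Donaldson--Thomas theory. We relax the preprojective relation by allowing its image to lie in a line. This exhibits the direct image as a summand of a complex built from smooth Nakajima quiver varieties and from the same direct images in smaller dimension. The theorem follows by induction.
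\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and motivation}
The decomposition theorem \cite{BBD}, in Saito's form \cite{Sai90}, is a consequence of purity. The constant sheaf on a smooth variety is pure, projective direct images preserve purity, and a pure complex is a direct sum of shifted intersection complexes.

Let $\Pi_Q$ be the preprojective algebra of a quiver $Q$, and let $\JH\colon\Mst(\Pi_Q)\to\Msp(\Pi_Q)$ be the morphism taking a module to its semisimplification. Here both smoothness and projectivity fail. Davison proved in \cite{Dav20} that $\JH_*\VD\uQ_{\Mst(\Pi_Q)}$ is pure all the same. This result underlies the less perverse filtration on the preprojective cohomological Hall algebra, and it is the local input for the decomposition theorem for 2-Calabi--Yau categories \cite{Dav21}.

One reason given in \cite{Dav20} for expecting purity is the relation, conjectural at the time, between that Hall algebra and Nakajima quiver varieties, to which Saito's theorem does apply. The proof there takes another route, through a quiver with potential. In this paper we deduce the theorem from Nakajima quiver varieties directly.

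\subsection{Main results}
Let $Q$ be a finite quiver, possibly with loops. Let $\ol{Q}$ be its double, with arrows $a,a^*$ for $a\in Q_1$, so that $\Pi_Q=\CC\ol{Q}/\langle\sum_a[a,a^*]\rangle$. Fix a stability condition $\zeta\in\QQ^{Q_0}$ and a slope $\theta\in\QQ$, and set
\[
\Lambda\coloneqq\{\dd\in\ZZ_{\geq0}^{Q_0}\colon \zeta\cdot\dd=\theta\lvert\dd\rvert\}.
\]
For $\dd\in\Lambda$ we write $\JH\colon\Mst_{\dd}(\Pi_Q)\to\Msp_{\dd}(\Pi_Q)$ for the morphism from the stack of $\zeta$-semistable $\dd$-dimensional $\Pi_Q$-modules to its coarse moduli space. For $\zeta=0$ and $\theta=0$ every module is allowed.

Let $G$ be an affine algebraic group acting on $\CC\ol{Q}$ by linear substitutions among parallel arrows, and preserving $\sum_a[a,a^*]$ up to scalars. This covers the extra gauge groups of \cite{Dav20}. Write $\JH^G\colon\Mst_{\dd}(\Pi_Q)/G\to\Msp_{\dd}(\Pi_Q)/G$ for the induced morphism and, in the notation of \S\ref{notation}, define
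\[
\RA^G_{\dd}\coloneqq\JH^G_*\VD\uQ_{\Mst_{\dd}(\Pi_Q)/G}\otimes\LLL^{-\chi_Q(\dd,\dd)-\dim(G)}.
\]
The following is \cite[Thm.~A]{Dav20}, with stability conditions and gauge groups included.

\begin{thmx}[\S\ref{proofA}]
\label{thmA}
For every $\dd\in\Lambda$ there is an isomorphism of complexes of mixed Hodge modules
\begin{equation}
\label{dec1}
\RA^G_{\dd}\cong\bigoplus_{n\in2\ZZ_{\geq0}}\Ho^n(\RA^G_{\dd})[-n],
\end{equation}
and $\Ho^n(\RA^G_{\dd})$ is pure of weight $n$. Each $\Ho^n(\RA^G_{\dd})$ is a finite direct sum of intermediate extensions of simple pure variations of Hodge structure on smooth connected locally closed substacks of $\Msp_{\dd}(\Pi_Q)/G$ (subvarieties, if $G$ is trivial).
\end{thmx}

The theorem reduces formally to a statement about the Verdier dual complexes for trivial $G$,
\[
\cK_{\dd}\coloneqq\JH_!\uQ_{\Mst_{\dd}(\Pi_Q)}\otimes\LLL^{\chi_Q(\dd,\dd)}.
\]
Let $\cP_{i,\dd}$ be the normalised direct image of the constant sheaf on the Nakajima quiver variety with dimension vector $\dd$ and a one-dimensional framing at the vertex $i$. It is a pure Hodge module of weight zero (Proposition \ref{NakProp}). Write $\boxtimes_{\oplus}$ for convolution along the direct sum map. Our induction is driven by the following statement.

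\begin{thmx}[\S\ref{proofB}]
\label{thmB}
Let $\dd\in\Lambda$, and let $i$ be a vertex with $\dd_i>0$. Then $\cK_{\dd}$ is a direct summand of an iterated extension of the complexes
\[
\bigoplus_{k\geq0}\left(\cP_{i,\dd'}\boxtimes_{\oplus}\cK_{\dd''}\right)\otimes\LLL^{-k},
\]
indexed by the decompositions $\dd=\dd'+\dd''$ in $\Lambda$ with $\dd'_i>0$.
\end{thmx}

To prove it we consider $\CC\ol{Q}$-modules together with a line $\ell$, at the vertex $i$, that contains the image of $\sum_a[a,a^*]$. A twist of $\cK_{\dd}$ is a summand of the direct image from the stack of such pairs, because projective space has nonzero Euler characteristic. On the other hand, the subobject generated by $\ell$ is a point of a Nakajima quiver variety, and the quotient by it is a $\Pi_Q$-module of smaller dimension.

\subsection{Relation to earlier work}
The proof in \cite{Dav20} uses monodromic vanishing cycles on the tripled quiver. Its main inputs are the cohomological integrality theorem \cite{DM20} (which rests on the main theorem of \cite{MR19}), dimensional reduction \cite{Dav13}, and the support lemma for BPS sheaves \cite{Dav16}. Purity has since been extended to general classes of $0$-shifted symplectic stacks \cite{Hen24,BDIKP25,HK25}, again by way of cohomological Donaldson--Thomas theory. Our proof of Theorem \ref{thmA} needs none of these inputs, and no point counts or local models. It uses only the standard facts listed in \S\ref{background}.

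The individual steps have precedents. Flags are used to pass from an arbitrary dimension vector to a smooth quiver variety in \cite{HLRV13}. Closest to us is the recent work of Davison and Hennecart \cite{DH26}, who map the Borel--Moore homology of $\Mst_{\dd}(\Pi_Q)$ to that of a smooth stack by a correspondence of full flags. They take the integrality theorem as an input, and prove tautological generation of BPS cohomology. The first two arrows of \eqref{fourmaps} below are the analogues, for a single line, of the pullback and pushforward in their correspondence. The splitting in Lemma \ref{summand} is an elementary case of Springer theory \cite{BM83}, proved with an intersection form as in \cite{dCM02}.

Our stratification is the usual Harder--Narasimhan stratification for framed modules. For the Jordan quiver it is close to the analysis of almost commuting matrices in \cite{GG06}, and for unstable strata in symplectic stacks in general see \cite{HL15}. Numerical relations between framed and unframed moduli problems appear in \cite{Moz06,Hau10,BSV17}, and Theorem \ref{thmB} is a sheaf-theoretic relative of these. Framings are used in a different way in \cite{JKMRS26}, to reprove purity of the Borel--Moore homology of stacks of zero-dimensional sheaves on surfaces. Finally, Proposition \ref{NakProp} is a form of Nakajima's smoothness and semismallness theorems \cite{Nak94,Nak98}. We include a short proof, using the deformation of the moment map familiar from \cite{Nak94,CBVdB04}. What we believe to be new is the combination of the splitting with the stratification to give an induction.

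\subsection{Notation and conventions}
\label{notation}
We work over $\CC$, and varieties may be reducible. Our stacks are quotients $X/H$ of varieties by affine algebraic groups, and sheaf functors are derived. We write $\uQ$ for the constant complex of mixed Hodge modules, $\VD$ for Verdier duality, and $\LLL=\QQ(-1)[-2]$. The functors $\Ho^n$ lift perverse cohomology. A complex $\cF$ is \textbf{pure} if $\Ho^n(\cF)$ is pure of weight $n$ for all $n$. On $\Msp_{\dd}(\Pi_Q)/G$ we normalise degrees and weights so that pullback to $\Msp_{\dd}(\Pi_Q)$ preserves both. An \textbf{iterated extension} is formed using finitely many distinguished triangles.

For dimension vectors we set $\lvert\dd\rvert=\sum_j\dd_j$ and
\[
\chi_Q(\dd',\dd'')=\dd'\cdot\dd''-\sum_{a\in Q_1}\dd'_{s(a)}\dd''_{t(a)};\qquad(\dd',\dd'')_Q=\chi_Q(\dd',\dd'')+\chi_Q(\dd'',\dd').
\]
We write $\Hom_{Q_0}$ for linear maps that respect a grading by $Q_0$.

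\section{Background on Hodge modules and quiver moduli}
\label{background}

\subsection{Mixed Hodge modules}
We use the six operations on mixed Hodge modules \cite{Sai90}, extended to stacks in \cite{Tub24}, together with the following facts.
\begin{itemize}
\item[(H1)] If $X$ is a smooth variety and $p\colon X\to Y$ is projective, then $p_*\uQ_X$ is pure. External products and direct images along finite morphisms are exact and preserve purity \cite{Sai90}.
\item[(H2)] If $\cF,\cG$ are bounded pure complexes, then $\Hom(\cF,\cG[1])=0$. Simple mixed Hodge modules are intermediate extensions of simple pure variations of Hodge structure. See \cite[\S4.5]{Sai90} for varieties. For our stacks, which have affine stabilisers, the vanishing is part of the weight structure of \cite{Tub24}.
\item[(H3)] Let $t$ be a regular function on a variety. The nearby cycle functor $\psi_t$, from constructible complexes on $\{t\neq0\}$ to those on $\{t=0\}$, commutes with proper direct images, and $\psi_t[-1]$ preserves perverse sheaves. If $t$ is a smooth morphism then $\psi_t\QQ\cong\QQ$. See \cite[\S\S4.2, 5.2]{Dim04}.
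\end{itemize}

\subsection{Quivers and their representations}
\label{quivers}
Let $\mathscr{A}$ be the category consisting of the $\zeta$-semistable $\CC\ol{Q}$-modules of slope $\theta$ and the zero module. It is closed under kernels, cokernels and extensions. A submodule of an object $E\in\mathscr{A}$ lies in $\mathscr{A}$ exactly when its dimension vector lies in $\Lambda$, and we then call it a \textbf{subobject}. Intersections of subobjects are subobjects, so every subspace $\ell\subset E$ lies in a smallest subobject $\langle\ell\rangle$. For $\zeta=0$ and $\theta=0$ this is the submodule generated by $\ell$.

Let $\dd\in\Lambda$ and $E=\bigoplus_jE_j$, with $E_j=\CC^{\dd_j}$. We write $\Gl_{\dd}=\prod_j\Gl(E_j)$, with Lie algebra $\gl_{\dd}$. Let
\[
R_{\dd}\subset\bigoplus_{b\in\ol{Q}_1}\Hom(E_{s(b)},E_{t(b)})
\]
be the open set of semistable representations. The ambient vector space has dimension $2\dd\cdot\dd-2\chi_Q(\dd,\dd)$. The moment map is
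\[
\mu\colon R_{\dd}\to\gl_{\dd};\qquad x\mapsto\sum_{a\in Q_1}[x_a,x_{a^*}],
\]
and $\Mst_{\dd}(\Pi_Q)=\mu^{-1}(0)/\Gl_{\dd}$. Being a sum of commutators, $\mu(x)$ has trace zero on every subquotient of the $\CC\ol{Q}$-module $(E,x)$.

We need three facts from geometric invariant theory. They hold for any quiver without relations.
\begin{itemize}
\item[(Q1)] The good quotient $\Msp_{\dd}=R_{\dd}/\!\!/\Gl_{\dd}$ exists. Two modules have the same image in it exactly when they have the same Jordan--H\"older factors in $\mathscr{A}$ \cite{King94}.
\item[(Q2)] The direct sum morphism $\oplus\colon\Msp_{\dd'}\times\Msp_{\dd''}\to\Msp_{\dd'+\dd''}$ is finite \cite[Lem.~2.1]{MR19}.
\item[(Q3)] The set $\{(x,v)\in R_{\dd}\times E_i\colon\langle\CC v\rangle=E\}$ is open. It is a principal $\Gl_{\dd}$-bundle over a smooth variety $\Fr_{i,\dd}$, which is projective over $\Msp_{\dd}$ \cite[\S3]{ER09}.
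\end{itemize}
The space $\Msp_{\dd}(\Pi_Q)$ is closed in $\Msp_{\dd}$, and we regard complexes on it as complexes on $\Msp_{\dd}$. We set $\cF\boxtimes_{\oplus}\cG\coloneqq\oplus_*(\cF\boxtimes\cG)$. By (H1) and (Q2), this product is exact in each variable and preserves purity.

\subsection{Direct images with compact support}
For a stack $\mathfrak{Z}$ with a given morphism $p\colon\mathfrak{Z}\to\Msp_{\dd}$ we abbreviate $\cC(\mathfrak{Z})\coloneqq p_!\uQ_{\mathfrak{Z}}$. The usual rules for compactly supported cohomology apply.
\begin{itemize}
\item[(C1)] An open substack $\mathfrak{U}\subset\mathfrak{Z}$ gives a distinguished triangle $\cC(\mathfrak{U})\to\cC(\mathfrak{Z})\to\cC(\mathfrak{Z}\setminus\mathfrak{U})$.
\item[(C2)] If $\mathfrak{Z}'\to\mathfrak{Z}$ is a bundle with fibre $\Aff^r$, then $\cC(\mathfrak{Z}')\cong\cC(\mathfrak{Z})\otimes\LLL^r$. If $Z'\to Z$ is an $H$-equivariant proper bijection of varieties, then $\cC(Z'/H)\cong\cC(Z/H)$.
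\item[(C3)] We have $\cC(\mathfrak{Z}'\times\mathfrak{Z}'')\cong\cC(\mathfrak{Z}')\boxtimes_{\oplus}\cC(\mathfrak{Z}'')$ and $\cC(\mathfrak{Z}\times\mathrm{B}\CC^*)\cong\bigoplus_{k\geq1}\cC(\mathfrak{Z})\otimes\LLL^{-k}$.
\end{itemize}

\section{Nakajima quiver varieties}

\subsection{The linearised moment map}
Let $(E',x')$ and $(E'',x'')$ be objects of $\mathscr{A}$, and let $y$ be an element of $V=\bigoplus_{b\in\ol{Q}_1}\Hom(E''_{s(b)},E'_{t(b)})$. Then
\begin{equation}
\label{block}
\mu\begin{pmatrix}x'&y\\0&x''\end{pmatrix}=\begin{pmatrix}\mu(x')&\delta(y)\\0&\mu(x'')\end{pmatrix};\qquad
\delta(y)=\sum_{a\in Q_1}\left(x'_ay_{a^*}+y_ax''_{a^*}-x'_{a^*}y_a-y_{a^*}x''_a\right).
\end{equation}
If the two objects coincide, $\delta$ is the derivative of $\mu$ at $x'$.

\begin{lemma}
\label{surj}
Let $\ell\subset E'_i$ be a line with $\langle\ell\rangle=E'$. Then the linear map $V\to\Hom_{Q_0}(E'',E'/\ell)$ induced by $\delta$ is surjective.
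\end{lemma}
\begin{proof}
Under the trace pairing, a linear form on the target is a graded map $f\colon E'\to E''$ with $f(\ell)=0$. We have
\[
\Tr(f\delta(y))=\sum_{a\in Q_1}\Big(\Tr\big((fx'_a-x''_af)y_{a^*}\big)-\Tr\big((fx'_{a^*}-x''_{a^*}f)y_a\big)\Big).
\]
If this vanishes for all $y$, then $f$ is a morphism in $\mathscr{A}$. Its kernel is then a subobject containing $\ell$, so $f=0$.
\end{proof}

\subsection{The Hodge modules $\cP_{i,\dd}$}
Let $\dd\in\Lambda$ with $\dd_i>0$. We define the closed subvariety
\[
\Nak_{i,\dd}\coloneqq\{(x,v)\in\Fr_{i,\dd}\colon\mu(x)E\subset\CC v\}.
\]
The condition says that $\mu(x)+vv^*=0$ for a unique covector $v^*\in E_i^*$, so this is a Nakajima quiver variety with one-dimensional framing. We set
\[
\cP_{i,\dd}\coloneqq\cC(\Nak_{i,\dd})\otimes\LLL^{\chi_Q(\dd,\dd)-\dd_i}.
\]

\begin{proposition}
\label{NakProp}
The complex $\cP_{i,\dd}$ is pure, and is concentrated in degree zero.
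\end{proposition}
\begin{proof}
Set $r=\dd_i-\chi_Q(\dd,\dd)$. Let $t$ be the coordinate on $\Aff^1$, and consider the family
\[
\mathbf{F}\coloneqq\{(x,v,t)\in\Fr_{i,\dd}\times\Aff^1\colon(\mu(x)-t)E\subset\CC v\},
\]
whose fibre over $t=0$ is $\Nak_{i,\dd}$. It is the zero locus of a section of the vector bundle with fibres $\Hom_{Q_0}(E,E/\CC v)$. At each point of $\mathbf{F}$ the derivative of this section with respect to $x$ is surjective, by Lemma \ref{surj}. So $t\colon\mathbf{F}\to\Aff^1$ is smooth, of relative dimension
\[
\big(\dd\cdot\dd-2\chi_Q(\dd,\dd)+\dd_i\big)-(\dd\cdot\dd-\dd_i)=2r.
\]
By (Q3) the morphism $\pi\colon\mathbf{F}\to\Msp_{\dd}\times\Aff^1$ is projective. In particular $\Nak_{i,\dd}$ is a smooth variety, projective over $\Msp_{\dd}$, and $\cP_{i,\dd}$ is pure by (H1).

We claim that $\pi$ is injective over $t\neq0$. For $(x,v,t)\in\mathbf{F}$ with $t\neq0$, the operator $\mu(x)-t$ has nonzero trace on every nonzero subquotient of $(E,x)$. Its rank is therefore at least the length of this $\CC\ol{Q}$-module. Since its image lies in $\CC v$, the module is simple and the image equals $\CC v$. By (Q1) a simple module is determined up to isomorphism by its point in $\Msp_{\dd}$. Together with $t$ it determines the line $\CC v$, and scalar automorphisms act transitively on the generators of this line. This proves the claim.

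Thus $\pi$ is finite over $t\neq0$, and $\pi_*\QQ_{\mathbf{F}}[2r+1]$ is perverse there. By (H3) the complex
\[
\psi_t\big(\pi_*\QQ_{\mathbf{F}}[2r+1]\big)[-1]\cong\pi_*\QQ_{\Nak_{i,\dd}}[2r]
\]
is perverse. This is the constructible complex underlying $\cP_{i,\dd}$.
\end{proof}

\section{Purity for preprojective stacks}
Until the end of \S\ref{proofB} we fix $\dd\in\Lambda$ and a vertex $i$ with $\dd_i>0$. We define
\[
X\coloneqq\{(x,\ell)\in R_{\dd}\times\PP(E_i)\colon\mu(x)E\subset\ell\},
\]
where $\PP(E_i)$ is the space of lines in $E_i$. The stack $X/\Gl_{\dd}$ maps to $\Msp_{\dd}$ by forgetting $\ell$.

\subsection{Splitting off the preprojective stack}

\begin{lemma}
\label{summand}
The complex $\cC(\Mst_{\dd}(\Pi_Q))\otimes\LLL^{\dd_i-1}$ is a direct summand of $\cC(X/\Gl_{\dd})$.
\end{lemma}
\begin{proof}
Write $\PP=\PP(E_i)$ and $m=\dd_i-1=\dim(\PP)$. The cotangent bundle of $\PP$ is
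\[
T=\{(\xi,\ell)\in\gl_{\dd}\times\PP\colon\xi E\subset\ell,\ \xi\ell=0\}.
\]
Let $z\colon\PP\to T$ be the zero section. Let $q\colon T\to\gl_{\dd}$ be the projection, which is proper and contracts $z(\PP)$ to the origin. Let $\uQ_0$ be the skyscraper Hodge module at the origin. Pullback, the Gysin map of $z$, restriction to $z(\PP)$ and integration over $\PP$ give morphisms on the stack $\gl_{\dd}/\Gl_{\dd}$
\begin{equation}
\label{fourmaps}
\uQ_0\otimes\LLL^m\to q_*z_*\uQ_{\PP}\otimes\LLL^m\to q_*\uQ_T\to q_*z_*\uQ_{\PP}\to\uQ_0\otimes\LLL^m.
\end{equation}
The middle two compose to multiplication by the Euler class of $T$. After pulling back to $\gl_{\dd}$, the whole composite is therefore multiplication by
\[
\int_{\PP}c_m(T)=(-1)^m(m+1)\neq0.
\]
So the composite is invertible, and $\uQ_0\otimes\LLL^m$ is a direct summand of $q_*\uQ_T$ on $\gl_{\dd}/\Gl_{\dd}$.

An operator with image in $\ell$ acts on $\ell$ by its trace. Since $\Tr\mu(x)=0$, it follows that $X$ is the (reduced) base change of $T$ along $\mu$. Now pull the splitting back along $\mu\colon R_{\dd}/\Gl_{\dd}\to\gl_{\dd}/\Gl_{\dd}$, use proper base change, and take the direct image with compact support to $\Msp_{\dd}$.
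\end{proof}

\subsection{The subobject generated by the line}
\label{proofB}

\begin{lemma}
\label{strata}
The complex $\cC(X/\Gl_{\dd})$ is an iterated extension of the complexes
\begin{equation}
\label{piece}
\bigoplus_{k\geq1}\big(\cC(\Nak_{i,\dd'})\boxtimes_{\oplus}\cC(\Mst_{\dd''}(\Pi_Q))\big)\otimes\LLL^{\dd''_i-(\dd',\dd'')_Q-k},
\end{equation}
indexed by the decompositions $\dd=\dd'+\dd''$ in $\Lambda$ with $\dd'_i>0$.
\end{lemma}
\begin{proof}
For each decomposition choose a graded splitting $E=E'\oplus E''$ with dimension vectors $\dd',\dd''$. Let $P_{\dd'}\subset\Gl_{\dd}$ be the stabiliser of $E'$. Let $Z_{\dd'}\subset X$ be the closed subset on which $E'$ is a submodule containing $\ell$; it is then a subobject, since $\dd'\in\Lambda$. Let $Y_{\dd'}\subset Z_{\dd'}$ be the subset on which $\langle\ell\rangle=E'$.

The morphisms $\Gl_{\dd}\times_{P_{\dd'}}Z_{\dd'}\to X$ are proper. The union of their images for $\lvert\dd'\rvert\leq n$ is the set $X_n$ on which $\dim\langle\ell\rangle\leq n$, which is therefore closed. If $\lvert\dd'\rvert=n$ then $Y_{\dd'}=Z_{\dd'}\setminus X_{n-1}$, so the morphism
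\[
\coprod_{\lvert\dd'\rvert=n}\Gl_{\dd}\times_{P_{\dd'}}Y_{\dd'}\to X_n\setminus X_{n-1}
\]
is proper. It is bijective, because the only preimage of $(x,\ell)$ is the one given by the subspace $\langle\ell\rangle$. By (C1) and (C2), $\cC(X/\Gl_{\dd})$ is an iterated extension of the complexes $\cC(Y_{\dd'}/P_{\dd'})$. It remains to identify these with \eqref{piece}.

Fix $\dd'$, and write $Y=Y_{\dd'}$, $P=P_{\dd'}$ and $L=\Gl_{\dd'}\times\Gl_{\dd''}\subset P$. A block triangular representation as in \eqref{block} lies in $\mathscr{A}$ exactly when $x'$ and $x''$ do. By \eqref{block}, a point of $Y$ therefore consists of
\begin{enumerate}
\item a point $(x',\ell)$ of $S\coloneqq\{(x',\ell)\in R_{\dd'}\times\PP(E'_i)\colon\langle\ell\rangle=E',\ \mu(x')E'\subset\ell\}$;
\item a point $x''\in R_{\dd''}$ with $\mu(x'')=0$;
\item an element $y$ of the kernel of the map $V\to\Hom_{Q_0}(E'',E'/\ell)$ induced by $\delta$.
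\end{enumerate}
By Lemma \ref{surj} the map in (3) is always surjective. So $Y/L$ is a vector bundle over $(S/\Gl_{\dd'})\times\Mst_{\dd''}(\Pi_Q)$, of rank
\[
\big(2\dd'\cdot\dd''-(\dd',\dd'')_Q\big)-(\dd'\cdot\dd''-\dd''_i)=\dd'\cdot\dd''+\dd''_i-(\dd',\dd'')_Q.
\]
It is also a bundle over $Y/P$, with fibre $P/L\cong\Aff^{\dd'\cdot\dd''}$. Both projections are morphisms over $\Msp_{\dd}$, since $x$ and $x'\oplus x''$ have the same image there by (Q1). Computing $\cC(Y/L)$ in these two ways gives
\[
\cC(Y/P)\cong\big(\cC(S/\Gl_{\dd'})\boxtimes_{\oplus}\cC(\Mst_{\dd''}(\Pi_Q))\big)\otimes\LLL^{\dd''_i-(\dd',\dd'')_Q}.
\]

Finally, $S/\Gl_{\dd'}$ is the quotient by $\Gl_{\dd'}\times\CC^*$ of the space of pairs $(x',v)$ with $(x',\CC v)\in S$, where $\CC^*$ rescales $v$. This group is the direct product of $\Gl_{\dd'}$ and the subgroup $\{(c\cdot\mathrm{Id},c^{-1})\}\cong\CC^*$, which acts trivially. Hence $S/\Gl_{\dd'}\cong\Nak_{i,\dd'}\times\mathrm{B}\CC^*$, and (C3) yields \eqref{piece}.
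\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{summand}, $\cK_{\dd}$ is a direct summand of $\cC(X/\Gl_{\dd})\otimes\LLL^{\chi_Q(\dd,\dd)-\dd_i+1}$. Apply the same twist to \eqref{piece}, and substitute
\[
\cC(\Nak_{i,\dd'})=\cP_{i,\dd'}\otimes\LLL^{\dd'_i-\chi_Q(\dd',\dd')};\qquad\cC(\Mst_{\dd''}(\Pi_Q))=\cK_{\dd''}\otimes\LLL^{-\chi_Q(\dd'',\dd'')}.
\]
Since $\dd_i=\dd'_i+\dd''_i$ and $\chi_Q(\dd,\dd)=\chi_Q(\dd',\dd')+(\dd',\dd'')_Q+\chi_Q(\dd'',\dd'')$, the total exponent of $\LLL$ is $1-k$, for $k\geq1$.
\end{proof}

\begin{example}
Let $Q$ have one vertex and no arrows. Then $\Mst_d(\Pi_Q)=\mathrm{B}\Gl_d$ and $X=\PP^{d-1}$, and only $d'=1$ contributes. After dualising, Theorem \ref{thmB} says that the cohomology of $\mathrm{B}\Gl_d$ is a summand of that of $\mathrm{B}\CC^*\times\mathrm{B}\Gl_{d-1}$. So the theorem extends the inductive step in the splitting principle.
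\end{example}

\subsection{The decomposition theorem}
\label{proofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
Call a complex \textbf{admissible} if it is pure and its cohomology lies in degrees $0,-2,-4,\ldots$. Direct summands of admissible complexes are admissible. So are extensions, by the long exact sequence in cohomology, since mixed Hodge modules that are pure of weight $n$ are closed under subquotients and extensions.

We show by induction on $\lvert\dd\rvert$ that $\cK_{\dd}$ is admissible. This is clear for $\cK_0=\uQ_{\mathrm{pt}}$. If $\dd\neq0$, choose $i$ with $\dd_i>0$ and apply Theorem \ref{thmB}. Each $\cK_{\dd''}$ that occurs is admissible by induction. Since $\boxtimes_{\oplus}$ is exact and preserves purity, Proposition \ref{NakProp} shows that $\cP_{i,\dd'}\boxtimes_{\oplus}\cK_{\dd''}$ is admissible. Tensoring with $\LLL^{-k}$ lowers both degrees and weights by $2k$, so the sum over $k\geq0$ is finite in each degree and admissible. Hence $\cK_{\dd}$ is admissible.

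The rest is formal. Set $\cF=\RA^G_{\dd}$. By smooth base change, the pullback of $\cF$ to $\Msp_{\dd}(\Pi_Q)$ is
\[
\JH_*\VD\uQ_{\Mst_{\dd}(\Pi_Q)}\otimes\LLL^{-\chi_Q(\dd,\dd)}\cong\VD\cK_{\dd}.
\]
So $\cF$ is pure, with cohomology in degrees $0,2,4,\ldots$. Its truncations $\tau^{\leq n}\cF$ are bounded and pure. By (H2) the connecting morphism $\Ho^n(\cF)[-n]\to(\tau^{\leq n-1}\cF)[1]$ vanishes, so $\tau^{\leq n}\cF\to\Ho^n(\cF)[-n]$ has a section. These sections give a morphism $\bigoplus_n\Ho^n(\cF)[-n]\to\cF$ that is an isomorphism on cohomology, which proves \eqref{dec1}.

By (H2) again, every extension between pure objects of weight $n$ splits. The finite length object $\Ho^n(\cF)$ is therefore a finite sum of simple objects, and these are intermediate extensions of the required form.
\end{proof}

\section{The tripled quiver}
The proof of Theorem \ref{thmA} is complete. In the body of \cite{Dav20} purity is recorded together with a companion statement about the tripled quiver. We finish by showing that the same induction proves this too, again without the integrality theorem or the support lemma.

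Let $\WT{Q}$ be obtained from $\ol{Q}$ by adding a loop at each vertex. Its representations are pairs $(x,\xi)$ with $\xi\in\gl_{\dd}$. We write $\WT{R}_{\dd}$, $\WT{\Msp}_{\dd}$ and $\WT{\Fr}_{i,\dd}$ for the spaces of \S\ref{quivers} formed for $\WT{Q}$, and we set $\WT{\Mst}_{\dd}=\WT{R}_{\dd}/\Gl_{\dd}$. The function $W=\Tr(\xi\mu(x))$ descends to $\WT{\Msp}_{\dd}$ and is additive on direct sums.

Let $\phi$ be the monodromic vanishing cycle functor of $W$. We use the following general properties, for which see \cite[\S\S2--4]{DM20}. The functor $\phi$ is exact. It commutes with duality, with smooth pullback, and with direct image along proper morphisms and along $\JH\colon\WT{\Mst}_{\dd}\to\WT{\Msp}_{\dd}$ (see also \cite[App.~A]{Kin24}). It satisfies the Thom--Sebastiani theorem. Purity of monodromic complexes is preserved by external products and by projective direct images.

\begin{proposition}
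The complex $\JH_*\phi\uQ_{\WT{\Mst}_{\dd}}$ is pure for all $\dd\in\Lambda$. The same holds equivariantly for any extra gauge group preserving $W$.
\end{proposition}
\begin{proof}
Purity is checked on an atlas, so we may ignore the gauge group. By duality it suffices to show that $\phi\,\cC(\WT{\Mst}_{\dd})$ is pure. We use induction on $\lvert\dd\rvert$, the case $\dd=0$ being clear. Choose $i$ with $\dd_i>0$, and set
\[
\WT{X}=\{(x,\xi,\ell)\in\WT{R}_{\dd}\times\PP(E_i)\colon\xi\ell\subset\ell\};\qquad
\WT{\Nak}_{i,\dd'}=\{(x,\xi,v)\in\WT{\Fr}_{i,\dd'}\colon\xi v\in\CC v\}.
\]
Both are smooth, since the conditions on $\xi$ are linear and of constant rank. The morphism $\WT{X}\to\WT{R}_{\dd}$ is proper and generically finite of degree $\dd_i$. Pullback and trace therefore make $\cC(\WT{\Mst}_{\dd})$ a summand of $\cC(\WT{X}/\Gl_{\dd})$. Stratify $\WT{X}$ by $\langle\ell\rangle$ as in Lemma \ref{strata}. There is now no condition on the off-diagonal blocks, so the same argument writes $\cC(\WT{X}/\Gl_{\dd})$ as an iterated extension of degreewise finite sums of complexes
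\[
\big(\cC(\WT{\Nak}_{i,\dd'})\boxtimes_{\oplus}\cC(\WT{\Mst}_{\dd''})\big)\otimes\LLL^k,\qquad k\in\ZZ,\quad\dd'_i>0.
\]
By the Thom--Sebastiani theorem and induction, it is enough to show that $W$ has no nonzero critical value on $\WT{\Nak}_{i,\dd'}$, and that $\phi\uQ$ is pure on this variety.

Write $\xi v=cv$. At a critical point, varying $x$ shows that $\xi$ commutes with every $x_b$. Then $\xi-c$ is an endomorphism of $(x,\xi)$ that kills $v$, so $\xi=c$ and $W=0$. It also follows that the critical locus lies in the open set $U$ on which $(x,v)\in\Fr_{i,\dd'}$. Using the coordinates $c$ and $\xi-c$, we identify $U$ with the product of $\Aff^1$ and the vector bundle over $\Fr_{i,\dd'}$ with fibres $\Hom_{Q_0}(E'/\CC v,E')$. The function $W=\Tr((\xi-c)\mu(x))$ is the pairing with the section of the dual bundle induced by $\mu$, and this section is transverse to zero by Lemma \ref{surj}. So near each critical point $W=u_1u'_1+\cdots+u_ru'_r$ in suitable \'etale coordinates. Hence $\phi\uQ$ is locally the constant complex on the smooth critical locus, twisted by $\LLL^r$, and so it is pure.
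\end{proof}

\end{document}
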